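\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pt}{P_{\mathrm{th}}^{(m)}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Infinitely many thresholdless discrete surface solitons and nested existence windows in periodically curved waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Surface solitons in a sinusoidally curved waveguide array have been found numerically to lose their threshold power at the drive amplitudes $A_*$ where $J_0(A_*)=0$. We analyse the driven lattice without averaging. For every coupling $c$, we prove that each $A_*$ carries infinitely many families of thresholdless solitons. At a distance $\varepsilon$ from $A_*$, the number of surface modes from which such families bifurcate is asymptotic to $|\ln\varepsilon|/(2\ln|\ln\varepsilon|)$. For weak coupling the families appear in pairs, in nested windows of widths proportional to $c^2,c^6,c^{10},\dots$, and are spectrally stable at low power. Outside the widest window the threshold is positive.
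\end{abstract}

A periodic drive can collapse the band of a lattice and so arrest the spreading of linear waves \cite{dunlap}. In optics this dynamic localization is realised by bending an array of waveguides \cite{longhi05,longhi06} (see the review \cite{review}). The cancellation is incomplete at an edge. Using a high-frequency expansion, Garanovich, Sukhorukov and Kivshar \cite{gara} found that the bending modifies the effective coupling between the first two waveguides, and that this virtual defect binds a pair of linear surface modes. The modes were observed in \cite{szameit}. Related driven lattices have since been treated by truncated expansions and by computations on finite arrays \cite{zhu18,zhu20,bhuiyan}. In a tilted lattice the computations show additional edge states as the coupling grows \cite{zhu20}.

Nonlinearity provides another way to trap light at an edge. In straight arrays the resulting surface solitons need a minimum power \cite{makris,suntsov,molina}. Nonlinear surface waves in curved arrays with an edge defect were observed in \cite{qi}, and exact periodic solitons are known to persist under weak diffraction management \cite{pana}. Jiang, Susanto, Benson and Cliffe \cite{jiang} computed surface solitons of the defect-free curved array. They reported that the threshold vanishes at critical drives, which the averaged equation identifies with the zeros of the Bessel function $J_0$.

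In this letter, we prove that thresholdless solitons exist in the full driven equation, at any coupling. Moreover, each critical drive supports infinitely many families of them, and we obtain the law by which their number diverges. For weak coupling we locate the interval of drives belonging to each pair of families, establish their stability, and bound the threshold from below outside these intervals. The first pair bifurcates from the modes of \cite{gara}. To our knowledge the infinite sequence of further pairs, their windows and the counting law are new.

We use the model of \cite{longhi05,jiang}, with the origin of $z$ moved by a quarter period,
\begin{equation}
i\dot a_n=c\,[e^{-iA\cos z}a_{n+1}+e^{iA\cos z}a_{n-1}]+\delta|a_n|^2a_n-qa_n,\qquad n\ge1,\quad a_0=0.
\label{gov}
\end{equation}
Here $c>0$ is the coupling, $A$ the drive amplitude, $q$ the propagation constant, and $\delta=\pm1$. The power $P=\sum_n|a_n|^2$ is conserved. Let $e_n$ be the unit vectors of $\ell^2$, and put $Se_n=e_{n+1}$, $T=S+S^*$, $\hat n=\diag(n)$ and $\Sigma=\diag((-1)^n)$. Let $M$ be the unitary monodromy operator over $[0,2\pi]$ of the linear equation $i\dot a=H(z)a$, where $H=c[e^{-iA\cos z}S^*+e^{iA\cos z}S]$. We define $L$, $X$ and $K$ by
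\[
L=2\pi cJ_0(A),\qquad X=\tfrac i2(M-M^*)=\sin(LT)+K .
\]
An eigenvalue $\mu=e^{-2\pi iq}$ of $M$ gives the eigenvalue $\sin2\pi q$ of $X$. Since $H(-z)=H(z)=-\Sigma H(z)\Sigma$, we have $\Sigma M\Sigma=M^*$. Thus $X$ and $K$ anticommute with $\Sigma$ and have symmetric spectra. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

On the infinite array the operators $H(z)$ commute and the monodromy is $e^{-iLT}$. Each entry of the $k$th term of the Dyson series of $M$, or of the Taylor series of $e^{-iLT}$, is a sum over at most $2^k$ nearest-neighbour walks of weight at most $(2\pi c)^k/k!$. The surface removes only the walks that visit site $0$, and such a walk from $n$ to $m$ has $k\ge m+n$. Differentiation in $A$ costs at most a factor $k$. Hence
\begin{equation}
|K_{mn}|+|\partial_AK_{mn}|\le\frac{(Cc)^{m+n}}{m!\,n!},
\label{entries}
\end{equation}
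uniformly in $A$ and for bounded $c$. The same bound holds for $M-e^{-iLT}$, which is therefore compact. By Weyl's theorem the essential spectrum of $M$ corresponds to the phonon band
\begin{equation}
q\in\mathbb Z+[-2c|J_0(A)|,\,2c|J_0(A)|].
\label{band}
\end{equation}
The rest of the spectrum consists of isolated eigenvalues of finite multiplicity. Their eigenvectors are the \emph{surface modes}, and $N(A)$ denotes their number, counted with multiplicity.

A \emph{soliton} is a nonzero $2\pi$-periodic solution of \eqref{gov} with finite power and with $q$ outside the band \eqref{band}. The threshold $\Pt$ is the infimum of $P$ over solitons for which $|a_n(0)|$ attains its maximum at some $n\le m$. Throughout, $A_*$ is any positive zero of $J_0$. Our main result is the following.

\begin{theorem}
Let $c>0$ be arbitrary.

(a) For any $A$, let $e^{-2\pi iq_0}$ be an eigenvalue of $M$ of multiplicity $\nu$ with $q_0$ outside \eqref{band}. For every sufficiently small $P>0$ there are at least $\nu$ solitons of power $P$, distinct up to a constant phase, with $q=q_0+O(P)$ and with $a(0)/\sqrt P$ within $O(P)$ of the eigenspace.

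(b) $N(A_*)=\infty$. The eigenvalues $\mu_j\neq1$ at $A_*$, ordered by decreasing distance from $1$, satisfy
\begin{equation}
\ln|\mu_j-1|\sim-2j\ln j,\qquad j\to\infty.
\label{rate}
\end{equation}

(c) As $\varepsilon=|A-A_*|\to0$ with $\varepsilon\ne0$,
\begin{equation}
N(A)\sim\frac{\ln(1/\varepsilon)}{2\ln\ln(1/\varepsilon)}.
\label{count}
\end{equation}
\end{theorem}

The solitons in (a) stay attached to the surface as $P\to0$, and we call them thresholdless. Any prescribed number of such families therefore exists on a whole open interval of drives around $A_*$. For weak coupling these intervals can be located.

\begin{theorem}
There are nonzero real numbers $b_1,b_2,\dots$, depending only on $A_*$ and defined in Lemma 2, with the following property. Put
\[
\tau_j=\frac{2\pi J_0(A)}{b_j\,c^{4j-2}} .
\]
Fix $j\ge1$ and $0<\eta<0.4$. For all sufficiently small $c$ and all $|A-A_*|\le1$:

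(a) If $|\tau_j-1|\le\sqrt2-\eta$, then $N(A)\ge2j$. The $2j$ eigenvalues farthest from $1$ are simple, and at sufficiently low power all Floquet multipliers of their thresholdless solitons lie on the unit circle. At $A=A_*$ the $j$th pair of modes has $2\pi q_0=\pm b_jc^{4j-1}(1+O(c))$ and profiles $(e_{2j-1}\pm e_{2j})/\sqrt2+O(c)$.

(b) If $|\tau_j-1|\ge\sqrt2+\eta$, then $N(A)\le2j-2$.

(c) If $|\tau_1-1|\le\sqrt2-\eta$, then $\Pt=0$ for all $m\ge2$. If $|\tau_1-1|\ge\sqrt2+\eta$, then $\Pt\ge\kappa c|J_0(A)|/m$ for all $m\ge1$, with $\kappa$ independent of $c$, $A$ and $m$.
\end{theorem}

The $j$th window thus has asymptotic width $\sqrt2\,|b_j|c^{4j-2}/(\pi|J_1(A_*)|)$. The critical drive divides every window in the same asymptotic ratio, $3+2\sqrt2$.

We begin with the passage from modes to solitons, which is a standard variational reduction (cf.\ \cite{bohme}).

\begin{proof}[Proof of Theorem 1(a)]
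Consider $2\pi$-periodic $\ell^2$-valued functions, with the inner product averaged over a period. The operator $\mathcal L=H-i\partial_z$ is self-adjoint on the Sobolev space $\mathsf H^1$. By variation of constants, $q_0$ is an isolated eigenvalue of $\mathcal L$ with a $\nu$-dimensional eigenspace $V$, and $\mathcal L-q_0$ maps $\mathsf H^1\cap V^\perp$ isomorphically onto $V^\perp$. If $u$ is a critical point of
\[
\mathcal F(u)=\langle u,(\mathcal L-q_0)u\rangle+\tfrac12\delta P\langle|u|^2,|u|^2\rangle
\]
on the sphere $\langle u,u\rangle=1$, then $a=\sqrt P\,u$ solves \eqref{gov} with power $P$, and $q-q_0$ is the Lagrange multiplier.

Write $u=(1-\|h\|^2)^{1/2}v+h$, with $v$ a unit vector in $V$ and $h\perp V$. Stationarity in $h$ has the form $(\mathcal L-q_0)h=P\mathcal R(v,h)$. The map $\mathcal R$ is smooth because $\mathsf H^1$ is an algebra under sitewise products. The implicit function theorem gives a unique small solution $h(v,P)=O(P)$, which respects constant phase rotations. Hence $\mathcal F$ reduces to a smooth function on $\mathbb{CP}^{\nu-1}$. By the Lusternik--Schnirelmann theorem it has at least $\nu$ critical points. Each is a critical point of $\mathcal F$ on the sphere, with $q-q_0=O(P)$.
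\end{proof}

To count the modes we associate with the drive the plane curve
\begin{equation}
\Gamma:\quad w(z)=-ic\int_0^ze^{-iA_*\cos s}\,ds .
\label{curve}
\end{equation}
It is closed because $J_0(A_*)=0$, and $w(0)=w(\pi)=w(2\pi)=0$. Let $W(\zeta)$ be its winding number about $\zeta$. For finitely supported $x\in\ell^2$, and for any polynomial $p$, put
\[
p_x(w)=\sum_{n\ge1}x_n\frac{w^n}{n!},\qquad \|p\|_\Gamma^2=\int_0^{2\pi}|p(w(z))|^2dz .
\]
The next lemma replaces the high-frequency expansion. Its remainder contains no derivatives of the polynomials, which makes it useful even when $c$ is large.

\begin{lemma}
At $A=A_*$, with $C$ uniform for bounded $c$ and $d^2w$ the area element,
\begin{equation}
\Big|\langle y,(M-I)x\rangle+2i\int W\,\overline{p_y'}\,p_x'\,d^2w\Big|\le Cc^2\|p_x\|_\Gamma\|p_y\|_\Gamma .
\label{form}
\end{equation}
\end{lemma}

\begin{proof}
Extend the linear solution with $a(0)=x$ by zero to $n\le0$, and put $\Phi(z)=\int_0^za_1\dot w\,ds$. On $\ell^2(\mathbb Z)$ we have $\dot a=(\dot wS^*-\dot{\bar w}S)a-\dot\Phi e_0$. With the commuting unitary operators $\mathcal E(w)=\exp(wS^*-\bar wS)$, this gives
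\[
a(z)=\mathcal E(w(z))x-\int_0^z\mathcal E(w(z)-w(s))e_0\,\dot\Phi(s)\,ds .
\]
Let $h_x(z)=\langle e_0,\mathcal E(w(z))x\rangle$. Taking the component $n=0$, and separately setting $z=2\pi$, we find
\begin{equation}
h_x(z)=\int_0^zJ_0(2|w(z)-w(s)|)\,\dot\Phi(s)\,ds,\qquad
\langle y,(M-I)x\rangle=-\int_0^{2\pi}\overline{h_y}\,\dot\Phi\,dz .
\label{volt}
\end{equation}
Integration by parts in the first identity gives $h_x-\Phi=\int_0^zk_1(z,s)\Phi(s)\,ds$, with $k_1=-\partial_sJ_0(2|w(z)-w(s)|)$. Expanding $\mathcal E$ gives $h_x=\sum_{k\ge0}(-\bar w)^k\mathcal I^kp_x/k!$, where $\mathcal Ip=\int_0^wp$. Performing these integrations along $\Gamma$, we get $h_x-p_x=\int_0^zk_2(z,s)p_x(w(s))\,ds$, with
\[
k_2=\dot w(s)\sum_{k\ge1}\frac{(-\bar w(z))^k(w(z)-w(s))^{k-1}}{k!\,(k-1)!}.
\]
Both kernels are smooth and are $O(c^2)$ together with their first derivatives. By Gronwall's inequality, $h_x-p_x$ and $\Phi-p_x$ are $O(c^2\|p_x\|_\Gamma)$ in $\mathsf H^1(0,2\pi)$.

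In the second identity of \eqref{volt} we may therefore replace $\Phi$ by $p_x$, within the stated error. We may then replace $h_y$ by $p_y$, by integrating the difference by parts and using $p_x(0)=0$. Finally, Green's formula gives $\oint\overline{p_y}\,dp_x=2i\int W\overline{p_y'}p_x'\,d^2w$.
\end{proof}

The integral in \eqref{form} is a Toeplitz form of the kind that governs the splitting of Landau levels, for which Raikov and Warzel \cite{raikov} obtained a law of the type \eqref{count} with weights of one sign. Our weight $W$ changes sign. Pushnitski and Rozenblum \cite{push} proved such a law when the positive and negative regions have disjoint convex hulls. Two devices below also appear in their work: a polynomial multiplier that separates the signs, and the suppression of interior regions on a subspace of finite codimension. Here the regions of opposite sign touch, and the remainder in \eqref{form} must be controlled as well.

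\begin{proof}[Proof of Theorem 1(b)]
The set $Z$ of multiple points of $\Gamma$ contains $0$ and is finite. Otherwise analyticity and constant speed would give $w(s+u)\equiv w(t\pm u)$ for some $s\not\equiv t \pmod{2\pi}$. The plus sign contradicts the minimal period of $\cos z$, and the minus sign forces a zero of $\dot w$.

For polynomials of degree at most $d$, with $d\ge1$, we have
\begin{equation}
|p(\zeta)|\le C_1^d\|p\|_\Gamma\qquad\text{for }|\zeta|\le1+\max|w|.
\label{growth}
\end{equation}
To see this, interpolate at $d+1$ equally spaced values of $z$ on a fixed short arc, where chords and arc lengths are comparable. The $k$th Lagrange polynomial is bounded by $C^dd^d/(k!(d-k)!)\le(2eC)^d$. Averaging over translations of the nodes gives \eqref{growth}.

Fix a small $\beta>0$, and restrict to polynomials that vanish to order $\lceil\beta d\rceil$ at every point of $Z$. Choose $\rho<1/2$ with $(2\rho)^\beta C_1\le1/2$, and let $\Delta$ be the union of the open discs of radius $\rho$ centred on $Z$. Schwarz's lemma, \eqref{growth} and Cauchy's estimate give
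\begin{equation}
|p|+\rho|p'|\le2^{1-d}\|p\|_\Gamma\quad\text{on }\Delta .
\label{nodes}
\end{equation}

Let $\Omega$ be the complement of the unbounded component of $\mathbb C\setminus\Gamma$, so that $W=0$ outside $\Omega$. At each point of the compact set $E=\partial\Omega\setminus\Delta$, the winding number on the inner side of $\Gamma$ is a locally constant sign $\sigma=\pm1$. The set $E$ lies in finitely many disjoint simple arcs, so its complement is connected. By Runge's theorem there is a polynomial $g$ with $|g-\sigma|<1/2$ on $E$. Hence $W\re g\ge1/2$ almost everywhere in $\Omega\cap\mathcal O$, for some open $\mathcal O\supset E$. The remaining set $Q=\Omega\setminus(\mathcal O\cup\Delta)$ is a compact subset of the interior of $\Omega$.

Put $\mathcal D=\int_\Omega|p'|^2d^2w$. The restriction of $p'$ to $L^2(Q)$ is compact with respect to $\mathcal D^{1/2}$, by Montel's theorem. Since $W$ jumps across $\Gamma$, the set $\Gamma\setminus\Delta$ is covered by finitely many arcs, each lying on the boundary of a Lipschitz domain contained in $\Omega$. Require $p$ to have zero mean on each of these domains. Poincar\'e's inequality and the compactness of the trace then make the restriction of $p$ to $\Gamma\setminus\Delta$ compact too. So for any $\gamma>0$ there is a space of polynomials of finite codimension $d_0$, independent of $d$, on which
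\[
\int_{w(z)\notin\Delta}|p|^2dz+\int_Q|p'|^2d^2w\le\gamma\mathcal D .
\]
Restrict to this space as well. For large $d$, \eqref{nodes} then yields $\|p\|_\Gamma^2+\int_{Q\cup\Delta}|p'|^2d^2w\le2\gamma\mathcal D$.

For such a polynomial $p=p_x$, define $y$ by $p_y'=gp'$. Then $p_y=gp-\mathcal I(g'p)$, so $\|p_y\|_\Gamma\le C\|p\|_\Gamma$. Lemma 1 gives
\[
|\langle y,(M-I)x\rangle|\ge2\int W\re g\,|p'|^2d^2w-C\|p\|_\Gamma^2\ge(1-C\gamma)\mathcal D\ge\|p\|_\Gamma^2
\]
once $\gamma$ is small, because $C$ is independent of $\gamma$ and $d$. By \eqref{growth} and Parseval's identity on the unit circle, both $\|x\|$ and $\|y\|$ are at most $(d+\deg g)!\,C^d\|p\|_\Gamma$. Therefore
\[
\|(M-I)x\|\ge e^{-2d\ln d-Cd}\|x\|
\]
on a space of dimension at least $d-|Z|\lceil\beta d\rceil-d_0$. The operator $M-I$ is compact and normal, and $\beta$ is arbitrary. The min--max principle now gives $N(A_*)=\infty$ and
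\begin{equation}
\ln|\mu_j-1|\ge-(2+o(1))\,j\ln j .
\label{lower}
\end{equation}

For the reverse inequality, let $s_j(\cdot)$ denote singular values and put $\tilde s_j=s_j(\hat nK\hat n)$. At $A_*$ we have $K=X$, and only a finite number $j_0$ of the $\mu_j$ have negative real part. Hence
\begin{equation}
|\mu_{j+j_0}-1|/\sqrt2\le s_j(K)\le\tilde s_j .
\label{chain}
\end{equation}
By \eqref{entries}, $\hat nK\hat n=D_0GD_0$ with $G$ bounded and $D_0=\diag(C^n/n!)$. Horn's inequality \cite{simon} states that $\prod_{k\le j}s_k(G_1G_2)\le\prod_{k\le j}s_k(G_1)s_k(G_2)$ for compact operators. It gives $\sum_{k\le j}\ln\tilde s_k\le-(1+o(1))j^2\ln j$. By \eqref{lower} and \eqref{chain}, the terms with $k\le(1-\beta)j$ add up to at least $-((1-\beta)^2+o(1))j^2\ln j$. Each remaining term is at least $\ln\tilde s_j$, so $\ln\tilde s_j\le-(2-\beta+o(1))j\ln j$. Letting $\beta\to0$, the logarithms of all three sequences in \eqref{chain} are asymptotic to $-2j\ln j$.
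\end{proof}

Away from $A_*$ the band reopens, and modes close to its edges must also be counted. Put $\Theta_L=2|L|-LT$. For small $L$, the mean value theorem and Hardy's inequality $2\pm T\ge\frac14\hat n^{-2}$ give
\begin{equation}
\sin2|L|-X\ge\cos(2L)\,\Theta_L-K,\qquad\Theta_L\ge\tfrac14|L|\,\hat n^{-2}.
\label{hardy}
\end{equation}

\begin{proof}[Proof of Theorem 1(c)]
The zero $A_*$ is simple, so $|L|$ is comparable with $\varepsilon$. By norm continuity, $M$ has a bounded number of eigenvalues with $\re\mu<0$. Up to $O(1)$, $N(A)$ is thus the number of eigenvalues of $X$ of modulus greater than $\sin2|L|$.

Write $K_*=K(A_*)$. Since $\|X-K_*\|\le C\varepsilon$, this number is at least $\#\{j:s_j(K_*)>C\varepsilon\}$. By \eqref{hardy} and the symmetry of the spectra, it is at most $\#\{j:s_j(\hat nK\hat n)>|L|/8\}$. By \eqref{entries}, $\hat n(K-K_*)\hat n$ is the sum of an operator of bounded rank and one of norm at most $|L|/16$. The upper count is therefore at most $\#\{j:\tilde s_j>|L|/16\}+O(1)$. The logarithms of both $s_j(K_*)$ and $\tilde s_j$ are asymptotic to $-2j\ln j$, and inverting this relation gives \eqref{count}.
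\end{proof}

We turn to weak coupling. For the curve \eqref{curve} with $c=1$, define the moments
\[
B_{mn}=\frac{2}{(m-1)!\,(n-1)!}\int W\,\bar w^{m-1}w^{n-1}d^2w .
\]
Lemma 1 with $x=e_n$ and $y=e_m$, together with \eqref{entries}, gives for fixed $m,n$
\begin{equation}
K_{mn}=c^{m+n}\big(B_{mn}+O(c^2)\big)\qquad\text{when }A-A_*=O(c^2).
\label{moments}
\end{equation}

\begin{lemma}
For every $j\ge1$ the leading $2j\times2j$ block of $B$ is invertible and has $j$ positive eigenvalues. The Schur complement in it of the leading block of size $2j-2$ is $\left(\begin{smallmatrix}0&b_j\\b_j&0\end{smallmatrix}\right)$, with $b_j$ real and nonzero. In particular, $b_1=2\int W\re w\,d^2w$.
\end{lemma}

\begin{proof}
We have $w(-z)=-w(z)$ and $w(\pi-z)=\overline{w(z)}$. If $W_1$ is the winding number of the loop $0\le z\le\pi$, then $W(\zeta)=W_1(\zeta)-W_1(-\zeta)$ and $W(\bar\zeta)=W(\zeta)$. So $B$ is real and symmetric and anticommutes with $\Sigma$. Its leading blocks and their Schur complements inherit these properties, and only invertibility remains to be shown. We first prove that $W\re w$ has one sign, by showing that $W_1\ge0$ and that the loop lies on one side of the imaginary axis.

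On the arc $0\le z\le\pi/2$ use the turning angle $\psi=A_*(1-\cos z)$. Then $dz=\varrho\,d\psi$, where $\varrho=[\psi(2A_*-\psi)]^{-1/2}$ is strictly decreasing. Consequently $\int_{\psi_0}^{\psi_1}\sin(\psi-\psi_0)\varrho\,d\psi>0$ for $\psi_1>\psi_0$, i.e.\ the arc stays strictly to the left of each earlier tangent line. For $\zeta\notin\Gamma$, $\arg(w-\zeta)$ increases while $\zeta$ is strictly to the left of the tangent. After this first fails, $w-\zeta$ is confined to an open half-plane bounded by a line through $0$. The total increment thus exceeds $-\pi$. The increment along $\pi/2\le z\le\pi$ equals that of the first arc about $\bar\zeta$. Hence $W_1>-1$, so $W_1\ge0$.

Next, $A_*=k\pi+\alpha$ with an integer $k\ge0$ and $3\pi/4<\alpha<\pi$ \cite[\S15.32]{watson}. On the first arc,
\[
(-1)^{k+1}\re w=\int_0^{\psi}\sin(\alpha-\psi')\varrho(\psi')\,d\psi' .
\]
This is nonnegative if $k=0$. If $k\ge1$, split the range at $\alpha,\alpha+\pi,\dots$. The pieces alternate in sign and decrease in modulus from the second onwards, and the second has modulus at most $2\varrho(\alpha)$. Since $A_*>2\alpha$, we have $\varrho\ge\frac32\varrho(\alpha)$ on $(0,\pi/4]$. The first piece is therefore at least $(1+f(\alpha))\varrho(\alpha)$, where $f(\alpha)=\frac12\cos(\alpha-\frac\pi4)-\frac32\cos\alpha$. On $[3\pi/4,\pi]$ this sinusoid is positive, hence concave, and it exceeds $1$ at both ends. The first piece thus outweighs the second, and the integral is again nonnegative.

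A null vector of the $2j$-block gives a polynomial $p$ of degree below $2j$ with $\int W\bar rp\,d^2w=0$ for all polynomials $r$ of degree below $2j$. Let $p_e$ and $p_o$ be its even and odd parts. Since $W$ is odd, the choices $r=wp_e$ and $r=p_o/w$ give, on taking real parts,
\[
\int W\re w\,|p_e|^2d^2w=\int W\re w\,|p_o/w|^2d^2w=0 .
\]
The weight has one sign and is nonzero on an open set, so $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
For small $c$ we have $\|M-I\|\le4\pi c<1$, so the spectra of $M$ and $X$ correspond one-to-one. We first eliminate the leading $r=2j-2$ waveguides.

Let $A-A_*=O(c^2)$, put $\omega=c^{4j-1}=c^{2r+3}$, and consider $Y=\ell T-\lambda+K$ with real $\ell,\lambda=O(\omega)$. Write $Y$ in blocks labelled I (sites $n\le r$) and II (sites $n>r$), and let $D=\diag(c,\dots,c^r)$. For $j=1$, block I is empty. By \eqref{moments}, $D^{-1}Y_{\rm I,I}D^{-1}=B_{\rm I,I}+O(c^2)$. So $Y_{\rm I,I}$ is invertible and has $j-1$ positive eigenvalues. Column $n$ of $D^{-1}Y_{\rm I,II}$ equals $c^n(B_{{\rm I},n}+O(c^2))$ for $n=r+1,r+2$, and is $O((Cc)^n/n!)$ for larger $n$. Hence $\|Y_{\rm I,I}^{-1}Y_{\rm I,II}\|=O(c)$. After renumbering the remaining sites from $1$, Lemma 2 and \eqref{entries} show that the Schur complement is
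\begin{equation}
\ell T+b_j\omega F-\lambda+R,\qquad F=e_1e_2^*+e_2e_1^*,\qquad\|\hat nR\hat n\|=O(c^{2r+4})=O(c\omega).
\label{schur}
\end{equation}
The positive index of $Y$, i.e.\ the dimension of its positive spectral subspace, is $j-1$ plus that of \eqref{schur}.

With $\ell=\tau b_j\omega$, every level $j$ leads to the same operator $\tau T+F$. This is the chain with a modified first bond which \cite{gara} obtained for $j=1$. For $\tau\ne0$ put $t=1+1/\tau$. Substituting $x_n=\xi^{n-2}$ for $n\ge2$ in the eigenvalue equation gives $\xi^{-2}=t^2-1$. There is thus one simple eigenvalue on each side of the band exactly when $t^2>2$, i.e.\ when $|\tau-1|<\sqrt2$. Call these eigenvalues $\pm\Lambda(\tau)$. They persist at $\tau=0$, where $\Lambda=1$. If instead $t^2<2$, then
\begin{equation}
\langle x,(2-T-F/\tau)x\rangle=2|x_1|^2-2t\re(\bar x_1x_2)+|x_2|^2+\sum_{n\ge2}|x_{n+1}-x_n|^2\ge\kappa\|\hat n^{-1}x\|^2
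\label{coercive}
\end{equation}
by Hardy's inequality. Conjugation by $\Sigma$ gives the same bound for $2+T+F/\tau$.

(a) Take $\ell=L$, and note that $X=LT+K+O(L^3)$. By compactness, $\Lambda(\tau)-2|\tau|\ge\kappa$ for $|\tau-1|\le\sqrt2-\eta$. Varying $\lambda$ in the index formula shows that the $j$th largest eigenvalue of $X$ is $|b_j|\omega(\Lambda(\tau_j)+O(c))$, and that apart from the $j$ largest eigenvalues the spectrum is at most $|b_j|\omega(2|\tau_j|+O(c))$. For $k<j$ we have $\tau_k=O(c^4)$, so the same applies at level $k$. We obtain simple modes with propagation constants $\pm q_1,\dots,\pm q_j$, where $q_k$ is comparable with $c^{4k-1}$. All other spectral values of $q$ lie in $(-q_j,q_j)$ modulo $1$. At $A_*$ we have $X=K$. The $j$th pair of eigenvectors is then $O(c)$ on block I, and by \eqref{schur} it is within $O(c)$ of the eigenvectors $(e_1\pm e_2)/\sqrt2$ of $F$ on block II.

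For stability we use Krein's signature argument \cite{krein}. Let $\mu=e^{-2\pi iq_k}$ with $k\le j$; the case $-q_k$ is symmetric. Linearise \eqref{gov} about the soliton, treating the perturbation and its conjugate as independent vectors $u,v$. The monodromy is $\diag(\bar\mu M,\mu\overline M)+O(P)$, and it preserves $\|u\|^2-\|v\|^2$. At $P=0$ its spectrum consists of a double eigenvalue $1$, the set $\bar\mu(\operatorname{spec}M\setminus\{\mu\})$, and the conjugate of that set.

The last two sets are disjoint. Otherwise $q'+q''=2q_k$ for spectral values $q'>q_k>q''$. Then $q'=q_l$ for some $l<k$, and $q''=-q_l+2q_k$ falls in the gap $(-q_l,-q_{l+1})$, which is impossible. For small $P$ the three spectral subspaces therefore persist. On the last two the conserved form remains uniformly definite, so the monodromy is unitary there in an equivalent norm. On the two-dimensional subspace it is symplectic and has the eigenvalue $1$, by phase invariance. Both of its eigenvalues there equal $1$.

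(b) Since $K_{11}=0$, \eqref{entries} gives $\|\hat nK\hat n\|\le Cc^3$. If $|A-A_*|\ge C_0c^2$ with $C_0$ large, \eqref{hardy} yields
\begin{equation}
\sin2|L|-X\ge\kappa\Theta_L ,
\label{gap}
\end{equation}
so $N(A)=0$. Otherwise choose $\tau=1\pm(\sqrt2+\eta/2)$ with the sign of $\tau_j$, and take $\ell=\tau b_j\omega$ and $\lambda=2|\ell|$. Then $Y=K-\Theta_\ell$, and $0<\ell/L\le1-2\kappa$ with $\kappa$ depending only on $\eta$. Hence \eqref{hardy} gives $\sin2|L|-X\ge\kappa\Theta_L-Y$. By \eqref{coercive}, the operator \eqref{schur} is nonpositive for small $c$, so $Y$ has positive index $j-1$. Thus $X$ has at most $j-1$ eigenvalues above the band, and by symmetry $N(A)\le2j-2$. For $j=1$ we have $Y\le0$, and \eqref{gap} holds again.

(c) Inside the first window, $X=b_1c^3(\tau_1T+F+O(c))$. The two bound states of $\tau_1T+F$ decay geometrically from $n=2$ onwards, uniformly for $|\tau_1-1|\le\sqrt2-\eta$. The corresponding solitons of Theorem 1(a) therefore peak at $n\le2$, and $\Pt=0$ for $m\ge2$.

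Outside the window, take any soliton and put $x=a(0)$, $\mu=e^{-2\pi iq}$ and $\lambda=\sin2\pi q$. The on-site terms in \eqref{gov} only rotate phases, so $\|a(z)\|_\infty\le e^{2c|z|}\|x\|_\infty$. The nonlinear term has $\ell^1$ norm at most $P\|a\|_\infty$, and the linear evolution is bounded on $\ell^1$. Variation of constants over one period, forwards and backwards, gives
\begin{equation}
\|(M-\mu)x\|_1+\|(X-\lambda)x\|_1\le CP\|x\|_\infty .
\label{defect}
\end{equation}
If $\re\mu<0$, then $\sqrt2\le4\pi c+CP$, which is stronger than the claimed bound. Otherwise $|\lambda|>\sin2|L|$, because $q$ is outside the band. Replacing $(x,\lambda)$ by $(\Sigma x,-\lambda)$ if necessary, assume $\lambda>0$. By \eqref{gap} and \eqref{defect},
\[
CP\|x\|_\infty^2\ge\langle x,(\lambda-X)x\rangle\ge\kappa|L|\sum_{n\ge1}|x_n-(\operatorname{sgn}L)\,x_{n-1}|^2\ge\frac{\kappa|L|}{m}\|x\|_\infty^2 .
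\]
The last step is the Cauchy--Schwarz inequality, using $x_0=0$ and the fact that the maximum occurs at some $n\le m$.
\end{proof}

These results can be compared with the averaged equation used in \cite{jiang}, in which $H$ is replaced by $cJ_0(A)T$. Averaging discards $K$. It predicts a vanishing threshold only at $A_*$, where it allows a soliton of any power on a single waveguide. In the full model, a surface mode $x$ with $\mu\ne\pm1$ is orthogonal to $\Sigma x$, whose eigenvalue is $\bar\mu$. At $z=0$ it therefore divides its power equally between odd and even waveguides, whatever the value of $c$. By Theorem 2(a), at $A_*$ and weak coupling the modes are in-phase and twisted two-site states.

Solitons concentrated on the edge waveguide in fact keep a small threshold at $A_*$. Suppose that $|a_1(0)|^2\ge2P/3$. Then $x=a(0)$ makes an angle bounded away from zero with each of the three eigenspaces of $F$. Since $X=b_1c^3(F+O(c))$, we have $\|(X-\lambda)x\|\ge\kappa c^3\|x\|$ for all real $\lambda$ and small $c$, and \eqref{defect} gives $P\ge\kappa c^3$.

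To conclude, we have proved that a curved array at a critical drive supports infinitely many families of thresholdless surface solitons, and that the underlying modes disappear according to \eqref{count} as the drive is detuned. At weak coupling they disappear in pairs, at the edges of nested windows of a common shape. The range of powers covered by our existence and stability statements depends on the family. We have not treated localized solutions with $q$ inside the band \eqref{band}, or the finite-power stability switchings computed in \cite{jiang}.

\end{document}
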